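\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\GQ}{G_{\QQ}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{On the generalized Fermat equation $Aa^2+Bb^6=c^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every pair of positive integers $A,B$ we prove that $Aa^2+Bb^6=c^p$ has no primitive solutions for a set of primes $p$ of positive density. Under explicit conditions on $A$ and $B$ we exclude all large primes. The proof uses two Frey curves, a sign in the Weil pairing, and a cubic residue symbol determined by the trace of Frobenius.
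\end{abstract}

\maketitle

\section{Introduction}

Since Wiles's proof of Fermat's Last Theorem, the modular method has settled many cases of the generalized Fermat equation $Aa^p+Bb^q=Cc^r$; see the survey \cite{RG}. Koutsianas \cite{Kou} proved that the primitive solutions of $a^2+3b^6=c^n$ with $n\geq3$ are $(\pm47,\pm2,\pm7,4)$. Here a solution is \emph{primitive} when $ab\neq0$ and the integers $a,b,c$ are pairwise coprime. We treat arbitrary positive coefficients.

\begin{thm}\label{thm:main}
Let $A,B$ be positive integers. There is a positive integer $M$ such that the equation
\begin{equation}\label{eq:main}
Aa^2+Bb^6=c^n
\end{equation}
has no primitive solutions when $n$ has a prime factor $p\equiv-1\pmod M$.
\end{thm}

The modulus has to depend on the coefficients, as the case $A+B=2^p$ shows. For many coefficients the proof excludes every large prime.

\begin{thm}\label{thm:all}
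Let $A,B$ be coprime positive integers, with $A$ squarefree and $B$ sixth-power-free. Assume that $AB\not\equiv7\pmod8$ and $AB\not\equiv2\pmod3$. Then \eqref{eq:main} has only finitely many primitive solutions $(a,b,c,n)$ with $n\geq4$.
\end{thm}

The closest earlier results have $A=1$. Bennett and Chen \cite{BC} solved the case $B=1$. Pacetti and Villagra Torcomian \cite{PV} constructed the Frey $\QQ$-curve for general $B$ and treated $B=2,6$. With Golfieri \cite{GPV1} they treated $B=5,13,19$, and obtained a positive density of exponents for $B=7,11,15$. These results have explicit bounds and rest on computations of newforms for each $B$. In \cite{GPV2} the same three authors excluded all large $p$ when $B\equiv19\pmod{24}$ is prime and the class number of $\QQ(\sqrt{-B})$ is prime to $3$.

One expects the conclusion of Theorem \ref{thm:all} for all $A,B$, and we do not prove this. Identities such as $181^2+7=2^{15}$ give curves without complex multiplication which we can distinguish from the Frey curves only for some $p$. We also do not compute $M$ or list the solutions with small exponent.

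We first show that the Frey $\QQ$-curve is congruent to a fixed $\QQ$-curve of degree $3$. The idea of transferring inner twists for this purpose comes from \cite{GPV2}. Then we use the symplectic argument \cite{KO,FK}, with a sign as in the work of Halberstadt and Kraus on Fermat curves \cite{HK}. It applies to all coefficients because one of our two Frey curves always has a suitable prime of potentially supersingular reduction (Lemma \ref{lem:noncomm}). The curves that escape this argument are removed by cubic residues.

Section \ref{sec:prelim} collects the results on $\QQ$-curves that we need, and Section \ref{sec:frey} studies the Frey curves. In Section \ref{sec:proof} we deduce both theorems from three propositions, which are proved in Sections \ref{sec:sign} and \ref{sec:remaining}. The Appendix deals with $(A,B)=(1,4)$.

\section{Preliminaries}\label{sec:prelim}

An elliptic curve $E$ over a number field, without complex multiplication (CM), is a \emph{$\QQ$-curve} if there are isogenies $\mu_\sigma:{}^\sigma E\to E$ for all $\sigma\in\GQ$. We choose them to be locally constant in $\sigma$. The \emph{degree map} $\sigma\mapsto\deg\mu_\sigma$ is a homomorphism to $\QQ^*/\QQ^{*2}$. We write $\sigma_E$ for the operator $x\mapsto\mu_\sigma(\sigma x)$ on $T_pE$ and on $E[p]$. Then
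\[
\det\sigma_E=\deg\mu_\sigma\cdot\chi_p(\sigma),\qquad \sigma_E\tau_E=\xi_E(\sigma,\tau)(\sigma\tau)_E,
\]
where $\chi_p$ is the cyclotomic character and $\xi_E$ is a cocycle with values in $\QQ^*$.

Let $K$ be an imaginary quadratic field. A \emph{$\QQ$-curve of degree $3$ over $K$} is a curve $E/K$ without CM which is $3$-isogenous to its conjugate. For such a curve we take $\mu_\sigma=1$ on $G_K$, and a fixed $3$-isogeny otherwise. For any elliptic curve over $\QQ$ we take $\mu_\sigma=1$.

All newforms have weight $2$. We denote by $J_f$ the abelian variety of a newform $f$, and by $\rho_{f,p}$ its representation for a fixed embedding $\overline\QQ\subset\overline\QQ_p$.

\begin{prop}[{\cite{Rib04}, \cite{KW}}]\label{prop:modular}
Let $E$ be a $\QQ$-curve. There is a locally constant map $\beta:\GQ\to\overline\QQ^*$ with $\xi_E(\sigma,\tau)=\beta(\sigma)\beta(\tau)\beta(\sigma\tau)^{-1}$. For each such $\beta$ there is a newform $g$ without CM such that $J_g$ is $\overline\QQ$-isogenous to a power of $E$ and $\rho_{g,p}(\sigma)=\beta(\sigma)^{-1}\sigma_E$. Conversely, if $J_f$ is $\overline\QQ$-isogenous to a power of an elliptic curve without CM, then this curve is a $\QQ$-curve and $\rho_{f,p}$ arises from it in this way.
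\end{prop}

\begin{prop}[{\cite[Theorem 5.1]{Rib80}}]\label{prop:twists}
Let $f$ be a newform without CM. Assume that for each $\tau\in\GQ$ there is a Dirichlet character $\eta_\tau$ with $\tau(a_\ell(f))=\eta_\tau(\ell)a_\ell(f)$ for almost all primes $\ell$. Then $\End_{\overline\QQ}(J_f)\otimes\QQ$ is a central simple $\QQ$-algebra of dimension $(\dim J_f)^2$. Its Brauer class is given by the Jacobi sums of the $\eta_\tau$, and so depends only on the family $(\eta_\tau)_\tau$.
\end{prop}

\begin{prop}[{\cite{Elk}}]\label{prop:elkies}
A $\QQ$-curve whose degree map is $1$ on $G_K$ and $3$ outside $G_K$ is isogenous to a $\QQ$-curve of degree $3$ over $K$. The latter comes from a point $P\in X_0(3)(K)$ with $\overline P=w_3P$.
\end{prop}

The next result strengthens a theorem of Ellenberg \cite{Ell}.

\begin{prop}[{\cite{LF}}]\label{prop:image}
There is a constant $p_K$ such that, for every $\QQ$-curve $E$ of degree $3$ over $K$ and every prime $p>p_K$, the map $\GQ\to\PGL(E[p])$, $\sigma\mapsto\sigma_E$, is surjective.
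\end{prop}

Finally, suppose that $E$ has potentially good reduction $\widetilde E/\overline{\mathbb F}_\ell$ at a place above $\ell\ne p$. We use the following facts from \cite{ST}. If $\sigma$ lies in the inertia group $I_\ell\subset\GQ$, or is a Frobenius element at $\ell$, then $\sigma_E$ is induced by an endomorphism of $\widetilde E$ which is independent of $p$. Its degree is $\deg\mu_\sigma$ or $\ell\deg\mu_\sigma$ respectively. Over the field of definition of $E$, inertia acts through $\Aut\widetilde E$, and each Frobenius element acts as the Frobenius of a model of $\widetilde E$ over the residue field.

\section{Frey curves attached to $Aa^2+Bb^6=c^p$}\label{sec:frey}

Let $(a,b,c)$ be a primitive solution with $n=p$ a prime, large in terms of $A$ and $B$. Then $c>1$. Put $D=\gcd(A,B)$. Every prime factor of $D$ divides $c$, and $c^p/D$ has the same prime factors as $c$. We divide \eqref{eq:main} by $D$ and absorb squares into $a^2$ and sixth powers into $b^6$. After renaming, the equation becomes
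\begin{equation}\label{eq:normal}
Aa^2+Bb^6=N,\qquad N=c^p/D,
\end{equation}
where $A$ is squarefree, $B$ is sixth-power-free and $Aa,Bb,c$ are pairwise coprime. We keep this notation from now on, and put $K=\QQ(\sqrt{-AB})$.

For $t\neq0,1$ consider
\[
E_t:\ Y^2+3XY+zY=X^3,\qquad z=\frac t{t-1}.
\]
The point $(0,0)$ has order $3$, and
\begin{equation}\label{eq:inv}
c_4=9(9-8z),\quad \Delta=27z^3(1-z)=\frac{-27t^3}{(1-t)^4},\quad j=\frac{27(1-t)(t-9)^3}{t^3}.
\end{equation}
By V\'elu's formulas, $E_t/\langle(0,0)\rangle$ is the quadratic twist of $E_{1/t}$ by $-3$. The parameter $t$ is a coordinate on $X_0(3)$, and $w_3$ sends $t$ to $1/t$ and $z$ to $1-z$. The points $t=\pm1$ are CM points. The points of order $2$ of $E_t$ have $X=-(U-1)^2/4$, where $U$ runs over the roots of
\begin{equation}\label{eq:cubic}
U^3-3U-(4z-2).
\end{equation}

\begin{lem}\label{lem:reduction}
Let $t\in K\setminus\{0,1\}$ and let $\fl$ be a prime of $K$ with normalized valuation $v$.
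\begin{enumerate}[(i)]
\item If $\fl\nmid3$ and $v(t)\neq0$, then $E_t$ has multiplicative reduction, and $v(j)$ is $v(t)$ or $-3v(t)$ according as $v(t)$ is negative or positive.
\item If $v(t)=0$, then $E_t$ has potentially good reduction. If also $\fl\nmid3$, then inertia acts trivially when $3\mid v(1-t)$, and through a group of order $3$ otherwise.
\item If $v(3)=1$, then the reduction is potentially good exactly when $|v(t)|\leq3$. For $v(t)<0$ we have $v(j)=3+v(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Everything except the action of inertia is read off from \eqref{eq:inv}. For that, put $y^3=1/z$. Over $K_\fl(y)$ the curve has the model $Y^2+3yXY+Y=X^3$, with unit discriminant $-27/t$. The extension $K_\fl(y)/K_\fl$ is unramified when $3\mid v(1-t)$. Otherwise it has degree $3$, and $E_t$ has bad reduction because $12\nmid v(\Delta)$.
\end{proof}

To a solution of \eqref{eq:normal} we attach
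\[
\alpha=a\sqrt A+b^3\sqrt{-B},\qquad t=\alpha/\bar\alpha\in K,
\]
and the two curves
\[
E=E_t,\qquad E':\ Y^2=X^3+3ABb^2X+2A^2Ba.
\]
For $A=1$ these are, up to twist, the curves of \cite{BC,Kou,PV,GPV1}. We have
\begin{equation}\label{eq:freyinv}
z(1-z)=\frac N{4Bb^6},\qquad \Delta(E')=-1728A^3B^2N,\qquad j(E')=\frac{1728Bb^6}N.
\end{equation}

\begin{lem}\label{lem:solution}
Let $v$ be the valuation at a prime of $K$ above $\ell$.
\begin{enumerate}[(i)]
\item If $\ell\nmid c$, then $v(t)=0$ and $2v(1-t)=v(4Bb^6)$.
\item If $\ell\mid c$, then $\ell$ splits in $K$, and $v(t)=\pm v(N/4)$ with opposite signs at the two primes. If $2\mid c$ then $AB\equiv7\pmod8$, and if $3\mid c$ then $AB\equiv2\pmod3$.
\item The curve $E$ is a $\QQ$-curve of degree $3$ over $K$.
\item There is an isomorphism $E[2]\simeq E'[2]$ taking $\sigma_E$ to $\sigma_{E'}$ for all $\sigma\in\GQ$.
\end{enumerate}
\end{lem}

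\begin{proof}
Part (i) follows from $\alpha\bar\alpha=N$ and $1-t=-2b^3\sqrt{-B}/\bar\alpha$. If $\ell\mid c$, then \eqref{eq:normal} shows that $-AB$ is the square of an $\ell$-adic unit. The numbers $(Aa\pm b^3\sqrt{-AB})/2$ are then $\ell$-adic integers, their sum is a unit and their product is $AN/4$. This gives (ii). Since $c>1$, Lemma \ref{lem:reduction} shows that $j(E)$ is not integral, so $E$ has no CM. As $\bar t=1/t$, we obtain (iii).

Label the points of order $2$ by the roots of \eqref{eq:cubic}. The $3$-isogeny $E_{1/t}\to E_t$ acts on the labels by $U\mapsto-U$. Indeed, for generic $t$ the cubic has Galois group $S_3$ over $\QQ(\sqrt{-3},t)$, so this is the only equivariant bijection. Hence $\sigma_E$ permutes the numbers $b\sqrt{-AB}\,U$ as $\sigma$ does. These numbers are the roots of the cubic defining $E'$.
\end{proof}

By a \emph{sequence of solutions} we mean an infinite sequence of solutions of \eqref{eq:normal} as above, with $A,B,D$ fixed and $p\to\infty$. We pass to subsequences freely, and all statements about a sequence are meant for large $p$. We write $p\to-1$ if, in addition, every positive integer eventually divides $p+1$.

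\begin{prop}\label{prop:limit}
Every sequence of solutions has a subsequence with the following property. There are a fixed $u\in K\setminus\{\pm1\}$ with $u\bar u=1$, such that $F=E_u$ has no CM, a fixed elliptic curve $F'/\QQ$, and $\Fp$-linear isomorphisms $\psi:E[p]\to F[p]$ and $\psi':E'[p]\to F'[p]$ with
\begin{equation}\label{eq:psi}
\psi\sigma_E=\pm\sigma_F\psi,\qquad \psi'\sigma_{E'}=\sigma_{F'}\psi'\qquad(\sigma\in\GQ).
\end{equation}
The sign may depend on $\sigma$.
\end{prop}

\begin{proof}
The cocycle $\xi_E$ factors through $\Gal(K(\sqrt{-3})/\QQ)$ and takes values in $\{\pm1,\pm3\}$. So we may assume that it is constant, and fix $\beta$ as in Proposition \ref{prop:modular}. Let $g$ be the corresponding newform, which varies with the solution. Let $S$ consist of the primes which divide $6ABD$ or ramify in a fixed Galois field through which $\beta$ factors.

On $G_K$ the representation $\rho_{g,p}$ is the twist of $T_pE$ by the fixed character $\beta^{-1}$. Thus its conductor exponents at the primes of $S$ are bounded. Outside $S$, the curve $E$ is semistable and the valuations of its minimal discriminant are divisible by $p$, by Lemmas \ref{lem:reduction} and \ref{lem:solution}. So $\bar\rho_{g,p}$ has bounded conductor and Serre weight $2$. It is absolutely irreducible by Proposition \ref{prop:image}. By \cite{KW} it arises from a newform $f$ of bounded level, which we may take to be fixed. Proposition \ref{prop:image} also shows that $f$ has no CM.

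Fix $\ell\notin S$, prime to the level of $f$, and a Frobenius element $\Phi$ at $\ell$. The trace of $\Phi_E$ on $E[p]$ is the reduction of an integer bounded in terms of $\ell$. This integer is $\pm(\ell+1)$ if $\ell\mid c$, and otherwise it is the trace of an endomorphism of degree at most $3\ell$. It is congruent to $\beta(\Phi)a_\ell(f)$ modulo a prime above $p$. Letting $p$ grow, we get
\[
\beta(\Phi)a_\ell(f)\in\ZZ.
\]
Comparing determinants in the same way, we find that the character of $f$ is $\varepsilon(\sigma)=\deg\mu_\sigma/\beta(\sigma)^2$.

For $\tau\in\GQ$ the map $\eta_\tau=\beta/(\tau\circ\beta)$ is a character, because $\xi_E$ has rational values. Both $f$ and $g$ satisfy the hypothesis of Proposition \ref{prop:twists} with these characters. The Brauer class is trivial for $g$, and hence for $f$. Therefore $J_f$ is isogenous to a power of a $\QQ$-curve $F$, with isogenies $\mu^F_\sigma$. For almost all $\ell$,
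\[
\frac{\Tr(\Phi_F)^2}{\deg\mu^F_\Phi}=\frac{a_\ell(f)^2}{\varepsilon(\Phi)}=\frac{(\beta(\Phi)a_\ell(f))^2}{\deg\mu_\Phi}.
\]
The primes with $a_\ell(f)\ne0$ have density one \cite{Ser}, so $E$ and $F$ have the same degree map. By Proposition \ref{prop:elkies} we may take $F=E_u$ with $u\bar u=1$, and $u\neq\pm1$ as $F$ has no CM.

An isomorphism $\bar\rho_{g,p}\simeq\bar\rho_{f,p}$ takes $\sigma_E$ to a scalar multiple of $\sigma_F$. The scalar is $\pm1$, as the determinants agree. The linear equations \eqref{eq:psi} for $\psi$ therefore have a nonzero solution over $\Fp$, and it is invertible by irreducibility.

The module $E'[p]$ is irreducible by \cite{Maz}. By \eqref{eq:freyinv} it also has bounded conductor and Serre weight $2$. The same comparison of traces shows that it arises from a fixed newform with rational coefficients. This gives $F'$.
\end{proof}

From now on every sequence of solutions is as in Proposition \ref{prop:limit}.

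\begin{lem}\label{lem:compare}
Let $(\cE,\cF)$ be $(E,F)$ over $K$ or $(E',F')$ over $\QQ$, and fix a prime $\fl$ of that field.
\begin{enumerate}[(i)]
\item The curve $\cE$ has potentially good reduction at $\fl$ if and only if $\cF$ does.
\item In that case the traces of a Frobenius element at $\fl$ agree up to sign. In particular the two reductions are both ordinary or both supersingular. An element of inertia acts as $\pm1$ on $\widetilde\cE$ if and only if it does so on $\widetilde\cF$.
\item The number $u$ is a unit away from $6D$. A fixed prime $\ell\nmid6D$ does not divide $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ be the norm of $\fl$. The trace of a Frobenius element is $\pm(q+1)$ if the reduction is potentially multiplicative, and an integer of absolute value at most $2\sqrt q$ otherwise. By \eqref{eq:psi} the two traces agree up to sign modulo $p$, hence in $\ZZ$. Automorphisms act faithfully on $p$-torsion, so \eqref{eq:psi} also gives the statement on inertia.

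If $u$ is not a unit at some $\fl\nmid6D$, then inertia at $\fl$ acts on $F[p]$ through a group of order $p$. On $E[p]$ it acts through a group of order $1$ or $3$, a contradiction. The last assertion now follows from (i).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to treat $n=p$. If the statement fails for every $M=k!$, we obtain a sequence of solutions with $p\to-1$. By Proposition \ref{prop:sign} we may assume that $\gcd(c,6D)=1$ throughout. Every prime factor of $D$ divides $c$, so $D=1$. This contradicts Proposition \ref{prop:cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Here $D=1$, and $\gcd(c,6)=1$ for large $p$ by Lemma \ref{lem:solution}. Since $AB\not\equiv2\pmod3$, Proposition \ref{prop:unit} shows that there is no sequence of solutions. So the prime factors of $n$ are bounded. Every $n\geq4$ is divisible by $4$, $6$, $9$ or a prime $p\geq5$. For each of the finitely many resulting exponents $m$ we have $\frac12+\frac16+\frac1m<1$, and so there are finitely many primitive solutions by the theorem of Darmon and Granville \cite{DG}. Hence there are finitely many pairs $(a,b)$. As $|c|>1$, each pair gives finitely many $(c,n)$.
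\end{proof}

\section{Eliminating small prime factors of $c$}\label{sec:sign}

We first find a prime at which one of the Frey curves has non-commutative Galois action.

\begin{lem}\label{lem:noncomm}
There are a choice of $\cE\in\{E,E'\}$ and a prime $\ell$, both depending only on $A,B$, with the following property. The curve $\cE$ has potentially good reduction above $\ell$, and there are $\sigma\in I_\ell$ and a Frobenius element $\Phi$ at $\ell$ such that $\sigma_\cE$ and $\Phi_\cE$ do not commute in $\End\widetilde\cE$.
\end{lem}

\begin{proof}
Suppose that a prime $\ell$ ramifies in $K$. Then $\ell\nmid c$, and we can choose $\sigma\in I_\ell\setminus G_K$ and a Frobenius element $\Phi\in G_K$. The endomorphism $\Phi_E$ has degree $\ell$, while $\sigma_E$ has degree $3$ and $\sigma_E^2=\pm3(\sigma^2)_E$. The characteristic equation of $\sigma_E$ then shows that $3\mid\Tr\sigma_E$. So $\Tr\sigma_E\in\{0,\pm3\}$ and $\QQ(\sigma_E)\simeq\QQ(\sqrt{-3})$. If $\Phi_E$ commutes with $\sigma_E$, it is an integer of norm $\ell$ in this field.

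This is impossible for $\ell\equiv2\pmod3$. Hence we may assume that no prime $\ell\equiv2\pmod3$ ramifies in $K$. Then the part of $AB$ prime to $3$ is $1$ modulo $3$, and $3\nmid c$ by Lemma \ref{lem:solution}. We take $\ell=3$. Both curves have potentially good reduction there.

Suppose that $3\nmid A$, and take $\cE=E'$. By \eqref{eq:freyinv}, $v_3(\Delta(E'))$ is odd. So some $\sigma\in I_3$ acts as a transposition on the points of order $2$, and the automorphism $\sigma_{E'}$ has order $4$. It commutes with no endomorphism of degree $3$, because $3$ is not a norm from $\QQ(i)$.

Suppose that $3\mid A$, and take $\cE=E$. Now $3$ ramifies in $K$, and we choose $\sigma,\Phi$ as in the first paragraph. Up to squares $\Delta(E')$ equals $-(A/3)N$, which is congruent to $-AB/3\equiv-1$ modulo $3$. By Lemma \ref{lem:solution}(iv), $\sigma_E$ induces an even permutation of the points of order $2$ and $\Phi_E$ an odd one. If they commuted, they would be two integers of norm $3$ in $\QQ(\sqrt{-3})$. Then $\Phi_E^3=\pm\sigma_E^3$, and the two permutations would have the same parity.
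\end{proof}

\begin{prop}\label{prop:sign}
There is no sequence of solutions with $p\to-1$ and $\gcd(c,6D)>1$.
\end{prop}

\begin{proof}
Take $\cE$ and $\ell$ from Lemma \ref{lem:noncomm}. Let $\cF$ be the corresponding fixed curve and write $\psi:\cE[p]\to\cF[p]$ for the isomorphism of Proposition \ref{prop:limit}. Define $\det\psi\in\Fp^*$ by $e_p(\psi x,\psi y)=e_p(x,y)^{\det\psi}$, where $e_p$ is the Weil pairing. Since $p\to-1$, quadratic reciprocity shows that every fixed positive integer is a square modulo $p$, while $-1$ is not. We compute the square class of $\det\psi$ in two ways.

We may assume that a fixed prime $r\mid6D$ divides $c$. It splits in $K$. By Lemmas \ref{lem:reduction} and \ref{lem:solution} and by \eqref{eq:freyinv}, at a suitable prime above $r$ we have
\[
v(j(E))=v_r(108D)-pv_r(c),\qquad v(j(E'))=v_r(1728D)-pv_r(c).
\]
We may take this prime to be fixed. Thus $\cE$ has potentially multiplicative reduction there, and $n_\cE=-v(j(\cE))$ is congruent modulo $p$ to a fixed negative integer. By Lemma \ref{lem:compare}, $n_\cF=-v(j(\cF))$ is a fixed positive integer.

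Both curves are quadratic twists of Tate curves over $\QQ_r$. Take the square of an element of $I_r$ that moves $r^{1/p}$. It commutes with $\psi$. In the usual bases $(\zeta_p,q^{1/p})$, which have the same Weil pairing, it acts by
\[
\begin{pmatrix}1&kn_\cE\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&kn_\cF\\0&1\end{pmatrix}
\]
for some $k\in\Fp^*$. So $\psi$ is upper triangular, and its diagonal entries $x_1,x_2$ satisfy $x_1n_\cE=x_2n_\cF$. Hence $\det\psi$ has the square class of $n_\cE n_\cF$. It is not a square.

Now work at $\ell$. The curve $\widetilde\cE$ is supersingular, since its endomorphism ring is not commutative. There are finitely many such curves, each with finitely many endomorphisms of degree at most $3\ell$. So we may assume that the triples $(\widetilde\cE,\sigma_\cE,\Phi_\cE)$ and $(\widetilde\cF,\sigma_\cF,\Phi_\cF)$ are constant, and so are the signs in
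\begin{equation}\label{eq:linear}
\psi\sigma_\cE=\pm\sigma_\cF\psi,\qquad\psi\Phi_\cE=\pm\Phi_\cF\psi.
\end{equation}
For large $p$ the maps $\sigma_\cE,\Phi_\cE$ do not commute on $\cE[p]$. Hence $\sigma_\cF,\Phi_\cF$ do not commute, and $\widetilde\cF$ is supersingular too.

The lattice $H=\Hom(\widetilde\cE,\widetilde\cF)$ has rank $4$, so $H/pH=\Hom(\cE[p],\cF[p])$. Thus \eqref{eq:linear} is a fixed system of linear equations on $H$ with a nonzero solution modulo infinitely many primes. It has a nonzero solution $\phi\in H$. For large $p$ the map $\phi^{-1}\psi$ commutes with two non-commuting endomorphisms of $\cE[p]$, so it is a scalar. Hence $\det\psi$ has the square class of the fixed positive integer $\deg\phi$. It is a square, which is a contradiction.
\end{proof}

\section{The remaining solutions}\label{sec:remaining}

In this section $D=1$ and $\gcd(c,6)=1$.

\begin{prop}\label{prop:unit}
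For any such sequence of solutions we have $AB\equiv2\pmod3$ and $(u)=\fl^2\bar\fl^{-2}$, where $\fl\bar\fl=(3)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:compare}, $F$ has potentially good reduction everywhere. So $u$ is a unit away from $3$. At a prime above $2$ we have $t\equiv1$, so $j(E)\equiv0$ and $\widetilde E$ is supersingular. Hence $j(F)\equiv0$, and \eqref{eq:inv} gives $u\equiv1$ at this prime.

If $u$ is a unit, it is therefore a root of unity of $2$-power order. As $u\ne\pm1$, we get $u=\pm i$ and $K=\QQ(i)$. If $u$ is not a unit, then $u\bar u=1$ forces $3$ to split, and $(u)=\fl^k\bar\fl^{-k}$ with $1\le k\leq3$ by Lemma \ref{lem:reduction}. In both cases $3$ is unramified in $K$. So $3\nmid A$ and $v_3(B)\in\{0,2,4\}$. Put $\fl=(3)$ in the first case.

Let $L$ be the maximal unramified extension of $K_\fl$, with valuation $v$. In odd characteristic the automorphisms which act trivially on the $2$-torsion are $\pm1$. Hence Lemma \ref{lem:compare}(ii) gives
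\begin{equation}\label{eq:two}
L(E[2])=L(F[2]).
\end{equation}
By \eqref{eq:inv}, $v(\Delta(E))$ is odd. So this field has even degree over $L$, and $v(\Delta(F))$ is odd. In the second case $v(\Delta(F))=3+3k$, and so $k=2$.

Next we show that $3\nmid B$. By \eqref{eq:two}, the cubics \eqref{eq:cubic} for $E$ and $F$ define isomorphic $L$-algebras. We compare the discriminants of their maximal orders. Put $w=u/(u-1)$. If $u=\pm i$, the cubic for $F$ is integral, and its discriminant $432w(1-w)$ has valuation $3$. If $k=2$, then $v(w)=2$ and $6/(U-1)$ is a root of $X^3-(27/w)X-54/w$. This polynomial is integral, again with discriminant of valuation $3$.

Suppose that $v_3(B)=2e$ with $e\in\{1,2\}$. Then $v(4z-2)=-e-3m$, where $m=v_3(b)$. For a root $U$ of the cubic of $E$, put $\pi=3^{-m}U^{-1}$ if $e=1$ and $\pi=3^{m+1}U$ if $e=2$. Then $\pi$ satisfies an Eisenstein cubic whose two middle coefficients are divisible by $9$. So the maximal order has discriminant of valuation $5$, a contradiction.

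Thus $3\nmid AB$, and in the second case the proof is complete. It remains to exclude $u=\pm i$. Then $A=1$ and $B$ is a square. The number $1-u$ has valuation $1$ at $1+i$ and is a unit elsewhere. By Lemmas \ref{lem:reduction}(ii) and \ref{lem:compare}(ii), the valuation of $1-t$ is divisible by $3$ at all primes not dividing $6$, and is not divisible by $3$ at $1+i$. By Lemma \ref{lem:solution}(i), $B$ has no prime factor $\ell\geq5$ and $v_2(B)\neq4$. So $B=1$ or $B=4$. For $B=1$ there are no primitive solutions with $n\geq3$ by \cite{BC}. The case $B=4$ is excluded in the Appendix.
\end{proof}

We remove the remaining values of $u$ with two lemmas. The first uses the exponent, and the second uses the trace of Frobenius.

\begin{lem}\label{lem:descent}
Suppose that $p\to-1$, and fix a prime $\ell\nmid6AB$ which splits in $K$. Then $c$ is a nonzero cube modulo $\ell$.
\end{lem}

\begin{proof}
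We have $\ell\nmid c$ by Lemma \ref{lem:compare}. In the order $\mathcal O=\ZZ[\sqrt{-AB}]$ the element $\alpha^2$ has norm $c^{2p}$, and is prime to its conjugate and to the conductor. For large $p$ we therefore have $\alpha^2=\theta^p$ with $\theta\in\mathcal O$. Put $\gamma=\alpha\theta^{-(p-1)/2}$. Then $\gamma^2=\theta$, $\gamma^p=\alpha$ and $\gamma\bar\gamma=c$. Moreover $\gamma=x\sqrt A+y\sqrt{-B}$ with $x,y\in\ZZ[1/c]$. Since $\gamma$ is an algebraic integer and $\gcd(c,2AB)=1$, in fact $x,y\in\ZZ$.

It follows that $b^3=yV$ with the integer
\[
V=\frac{\gamma^p-\bar\gamma^p}{\gamma-\bar\gamma}=c^{(p-1)/2}\sum_{|m|\leq(p-1)/2}s^m,\qquad s=\gamma/\bar\gamma\in K.
\]
The binomial theorem gives $V\equiv pc^{(p-1)/2}\pmod y$. Since $y\mid b^3$, we have $\gcd(y,V)\mid p$. So $V$ is a cube times a power of $p$.

We may assume that $2\ell(\ell-1)\mid p+1$. Then $V$ is a cube modulo $\ell$. Modulo a prime of $K$ above $\ell$, the sum above is $-1$. Indeed it equals $p$ if $s\equiv1$, and otherwise it equals $(s^{(p+1)/2}-s^{-(p-1)/2})/(s-1)$, where $s^{(p+1)/2}\equiv1$. Hence $V\equiv-c^{-1}\pmod\ell$.
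\end{proof}

Let $\omega$ be a primitive cube root of unity. For a field $L\supset\QQ(\omega)$ and $\sigma\in G_L$, define $\kappa_\sigma:L^*\to\mathbb F_3$ by $\sigma(\sqrt[3]y)=\omega^{\kappa_\sigma(y)}\sqrt[3]y$.

\begin{lem}\label{lem:nine}
There is an absolute sign $\epsilon$ such that, for all $t\in L\setminus\{0,1\}$, the action of $\sigma\in G_L$ on $T_3E_t$ satisfies
\[
\Tr(\sigma)^2-4\det(\sigma)\equiv3\epsilon\,\kappa_\sigma(z)\kappa_\sigma(1-z)\pmod9.
\]
\end{lem}

\begin{proof}
By specialization it suffices to prove this for the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ over $\QQ(\omega)$, acting on the Tate module of the family. Choose a basis $e_1,e_2$ such that $e_1$ reduces to $(0,0)$. The group acts by matrices
\[
\begin{pmatrix}m_1&m_2\\3m_3&m_4\end{pmatrix},\qquad m_1\equiv m_4\equiv1\pmod3.
\]
Thus $\Tr^2-4\det\equiv3m_2m_3\pmod9$, and $m_2,m_3$ are homomorphisms modulo $3$. The first cuts out the $3$-division field of $E_t$. This field contains $\sqrt[3]\Delta$, so by \eqref{eq:inv} it is generated by $\sqrt[3]{1-z}$. The second cuts out the $3$-division field of $E_t/\langle(0,0)\rangle\simeq E_{1/t}$, whose Tate module has basis $e_1/3,e_2$. This field is generated by $\sqrt[3]z$. So $m_2$ and $m_3$ are the Kummer characters of $1-z$ and $z$, up to fixed signs.
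\end{proof}

\begin{prop}\label{prop:cubic}
There is no sequence of solutions with $p\to-1$, $D=1$ and $\gcd(c,6)=1$.
\end{prop}

\begin{proof}
Put $w=u/(u-1)$, so that $1-w=\bar w$. With $\fl$ as in Proposition \ref{prop:unit}, the homomorphism $\nu=-(v_\fl+v_{\bar\fl}):K^*\to\mathbb F_3$ satisfies
\[
\nu(w)=\nu(1-w)=1,\qquad\nu(4B)=0.
\]
The group $K^*/K^{*3}$ embeds in $K(\omega)^*/K(\omega)^{*3}$. By Kummer theory and Chebotarev's theorem, there is a prime of $K(\omega)$ of degree one, above some $\ell\nmid6AB$, with a Frobenius element $\Phi$ such that $\kappa_\Phi$ agrees with $\nu$ on these three numbers. We choose it to be a prime of good reduction for $F$, and fix it.

By Lemma \ref{lem:descent} and \eqref{eq:freyinv} we have $\kappa_\Phi(z)+\kappa_\Phi(1-z)=0$. On the other hand, the traces of $\Phi$ on $T_3E$ and $T_3F$ agree up to sign by Lemma \ref{lem:compare}, and both determinants are $\ell$. Lemma \ref{lem:nine} gives
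\[
-\kappa_\Phi(z)^2=\kappa_\Phi(z)\kappa_\Phi(1-z)=\kappa_\Phi(w)\kappa_\Phi(1-w)=1,
\]
which is impossible in $\mathbb F_3$.
\end{proof}

\section{Appendix}\label{sec:appendix}

We show that no sequence of solutions of $a^2+4b^6=c^p$ has $u=\pm i$. As in \cite{BC}, we combine the two Frey curves at small primes. By Lemma \ref{lem:compare}, $c$ is prime to $35$.

The only supersingular $j$-invariant in characteristic $5$ is $0$. By \eqref{eq:inv}, $F$ is ordinary above $5$. Hence so is $E$, and $t\not\equiv\pm1$ at a prime above $5$. Thus $t+1/t=2(a^2-4b^6)/c^p$ vanishes modulo $5$, so that
\begin{equation}\label{eq:five}
a\equiv\pm2b^3\not\equiv0\pmod5.
\end{equation}

The integer $a$ is odd. Choose its sign so that $a\equiv1\pmod4$, and consider the quadratic twist
\[
E'':\ Y^2=X^3+3b^2X+a
\]
of $E'$, with discriminant $-2^43^3c^p$. The substitution $(X,Y)\mapsto(X+b,Y+1)$ gives a model with $a_3,a_4$ even and $4\mid a_6$. So the reduction type at $2$ is not II, and by Ogg's formula the conductor exponents at $2$ and $3$ are at most $3$. Therefore $E''[p]$ arises from a newform of trivial character and level dividing $216$. For large $p$ its coefficients at $5$ and $7$ equal those of $E''$.

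By \eqref{eq:five}, $E''$ is modulo $5$ a quadratic twist of $Y^2=X^3+3X+2$, which has $5$ points. So $a_5(E'')=\pm1$. The newforms in question are all rational, and \cite{Cre} gives the following values.
\[
\begin{array}{c|ccccccc}
\text{level}&24&27&36&54&72&108&216\\\hline
|a_5|&2&0&0&3,\,3&2&0&1,\,1,\,4,\,4
\end{array}
\]
The two forms with $a_5=\pm1$ have $a_7=3$. An elliptic curve over $\mathbb F_7$ with trace $3$ has endomorphism ring of discriminant $-19$, so its $j$-invariant is $-96^3\equiv1$. Since $j(E'')=6912b^6/(a^2+4b^6)$, we obtain $a^2\equiv-b^6\pmod7$. Then $7$ divides both $a$ and $b$, a contradiction.

\end{document}
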